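\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{T}^d}
\newcommand{\LN}{\mathbf{T}_N^d}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cWN}{\mathcal{W}_N}
\newcommand{\cA}{\mathcal{A}_N}
\newcommand{\tA}{\widetilde{\mathcal{A}}_N}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Convergence of discrete transportation metrics: a short proof]
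{A short proof of the Gromov--Hausdorff convergence of discrete
transportation metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gigli and Maas proved that the transportation metrics $\cWN$ on the
discrete torus $\LN$ converge in the Gromov--Hausdorff sense to the
$2$-Wasserstein metric $W_2$ on the continuous torus. We give a short
proof of their theorem, which also yields the uniform estimate
$|\cWN-W_2|\le 2\sqrt{d/N}$. The upper bound on $\cWN$ comes from the
second moment of the binomial law. The lower bound comes from one
convolution and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Wasserstein metric $W_2$ is a basic tool for studying the evolution of
probability measures on a continuous space. On a finite set it loses this
role, because all of its Lipschitz curves are constant. A substitute $\cW$
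was introduced in \cite{CHLZ12,Ma11,Mie11}. It is built from a reversible
Markov kernel by minimising an action, in imitation of the Benamou--Brenier
formula \cite{BB00}.

Gigli and Maas \cite{GM13} showed that $W_2$ is a scaling limit of $\cW$.
They considered the torus $\I=\R^d/\Z^d$, the grid $\LN\subset\I$ of mesh
$\frac1N$, and the normalised metric $\cWN$ associated with simple random
walk on $\LN$. The aim of this note is to give a simple proof of their
theorem, in the following quantitative form. Throughout, measures on $\LN$
are regarded as measures on $\I$.

\begin{theorem}\label{thm:main}
Let $d\ge1$. For all $N\ge3$ and all $m_0,m_1\in\cP(\LN)$,
\begin{equation}\label{eq:main}
 \big|\cWN(m_0,m_1)-W_2(m_0,m_1)\big|\le 2\sqrt{d/N}\;.
\end{equation}
Consequently, $(\cP(\LN),\cWN)\to(\cP(\I),W_2)$ in the Gromov--Hausdorff
sense as $N\to\infty$.
\end{theorem}

Section \ref{sec:prel} recalls the definitions. The idea of the proof is
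explained in Section \ref{subsec:ingred}, the two halves of \eqref{eq:main}
are proved in Section \ref{subsec:estim}, and the convergence is deduced in
Section \ref{subsec:concl}. From the theory of optimal transport we use
only the triangle inequality for $W_2$ and the easy half of the
Benamou--Brenier formula. About $\cWN$ the estimates use only its
definition.

\medskip

Let us compare this with earlier proofs. The argument of \cite{GM13},
adapted to other means in \cite{EM14}, involves the heat semigroups of both
tori, a discrete Poincar\'e inequality, two auxiliary metrics and an a
priori bound from \cite{EM12}. Its hardest step replaces a discrete
geodesic by an almost optimal curve of regular densities. Gladbach, Kopfer
and Maas \cite{GKM20} treat finite volume meshes and dispense with discrete
regularisation. They rely on the continuous heat flow, a priori bounds for
the discrete metric, and finite volume estimates for the action. Further
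convergence results concern point clouds \cite{GT20}, space-time
discretisations \cite{Lav21} and periodic graphs \cite{GKMP23}. These works
cover geometries that we do not consider. Errors of square-root order are
known for a nonlocal metric on $\R^d$ \cite{SW23} and for a different
discretisation of $W_2$ \cite{IL26}; both papers use Hamilton--Jacobi
duality. The proof below needs no heat flow, functional inequality, a
priori bound, compactness or duality.

Its building blocks do have precedents. Binomial interpolation on graphs is
studied in \cite{GRST14,HJ16,Leo16}, and its mixture along a $W_2$-optimal
coupling appears in \cite{Hil14}. Slep\v{c}ev and Warren \cite{SW23}
convolve with a Laplace kernel to control the ratio of a density at nearby
points. Spreading a discrete flux along the edges, so as to preserve the
continuity equation, is done in \cite{GM13,GKMP23}. The logarithmic mean is
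compared with the harmonic mean in \cite{GM13} and with the arithmetic mean
in \cite{GKM20}. Our contribution is to combine these devices so that each
half of \eqref{eq:main} becomes a direct computation.

\section{Preliminaries}\label{sec:prel}

\subsection{The \texorpdfstring{$2$}{2}-Wasserstein metric}

Let $\dist$ be the flat distance on $\I$. For Borel probability measures
$\mu,\nu\in\cP(\I)$, the quantity $W_2(\mu,\nu)^2$ is the minimum of
$\int\dist(x,y)^2\dd\gamma(x,y)$ over all couplings $\gamma$ of $\mu$ and
$\nu$. Since $\dist\le\sqrt d/2$, we have $W_2\le\sqrt d/2$. We need the
following half of the Benamou--Brenier formula; see \cite{BB00},
\cite[Theorem 8.3.1]{AGS08} and, for manifolds,
\cite[Proposition 2.5]{Erb10}.

\begin{proposition}\label{prop:BB}
Let $(\rho_t)_{t\in[0,1]}$ be a weakly continuous curve of strictly
positive probability densities on $\I$, and let
$V\in L^1([0,1]\times\I;\R^d)$ satisfy
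$\partial_t\rho_t+\nabla\cdot V_t=0$ in the sense of distributions. Then
\[
 W_2(\rho_0,\rho_1)^2\le\int_0^1\int_{\I}
 \frac{|V_t(x)|^2}{\rho_t(x)}\dd x\dd t\;.
\]
\end{proposition}

In our application $V_t/\rho_t$ is Lipschitz in $x$, with norm integrable
in $t$. This is the elementary case, in which the flow of $V_t/\rho_t$
provides the required coupling.

\subsection{The metric on the discrete torus}

Fix $N\ge3$, put $h=\frac1N$, and let $\LN=(h\Z/\Z)^d\subset\I$. We write
$a\sim b$ if $b=a\pm he_i$ for one of the coordinate vectors
$e_1,\dots,e_d$. An element of $\cP(\LN)$ is identified with its mass
function $m:\LN\to[0,1]$. A \emph{flux} is a real function $J$ on ordered
pairs $a\sim b$ such that $J(a,b)=-J(b,a)$.

Let $\theta(r,s)=\int_0^1r^{1-q}s^q\dd q$ be the logarithmic mean, and set
$\hat m(a,b)=\theta(m(a),m(b))$. The \emph{action} of the pair $(m,J)$ is
\begin{equation}\label{eq:action}
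 \cA(m,J):=\frac{h^2}{2}\sum_{a}\sum_{b\sim a}\frac{J(a,b)^2}{\hat m(a,b)}
 =h^2\sum_{i=1}^d\sum_a\frac{J(a,a+he_i)^2}{\hat m(a,a+he_i)}\;,
\end{equation}
with the usual convention that $u^2/0$ is $0$ for $u=0$ and $+\infty$
otherwise.

\begin{definition}\label{def:W}
A curve $(m_t,J_t)_{t\in[0,1]}$ of probability measures and fluxes is
\emph{admissible} if $m_t$ is continuous in $t$, $J_t$ is integrable in
$t$, and
\begin{equation}\label{eq:ce}
 \partial_tm_t(a)+\sum_{b\sim a}J_t(a,b)=0\qquad(a\in\LN)
\end{equation}
in the sense of distributions on $(0,1)$. We set
\[
 \cWN(m_0,m_1)^2:=\inf\int_0^1\cA(m_t,J_t)\dd t\;,
\]
where the infimum is over the admissible curves from $m_0$ to $m_1$.
\end{definition}

This is the metric of \cite[Section 2.3]{GM13}, with the same
normalisation. The density and the momentum field used there are
$\rho=N^dm$ and $V=2dN^dJ$.

\section{Proof of the main result}

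\subsection{Ingredients and outline}\label{subsec:ingred}

The logarithmic mean lies between the harmonic and the arithmetic mean:
\begin{equation}\label{eq:means}
 \frac{2rs}{r+s}\le\theta(r,s)\le\frac{r+s}{2}\;.
\end{equation}
Each of these classical inequalities gives one half of \eqref{eq:main}.

The first one says that $1/\theta(r,s)\le\frac12(1/r+1/s)$. Since
$J(a,b)^2$ is symmetric in $a$ and $b$, it implies
\begin{equation}\label{eq:tA}
 \cA(m,J)\le\tA(m,J):=\frac{h^2}{2}\sum_a\sum_{b\sim a}
 \frac{J(a,b)^2}{m(a)}\;.
\end{equation}
The functional $\tA$ is jointly convex, because
$u^2/r=\sup_{v\in\R}(2vu-v^2r)$ for $r\ge0$. To bound $\cWN$ from above it
is therefore enough to move one Dirac mass to another. We do this along
binomial laws, for which $\tA$ can be computed exactly.

To bound $\cWN$ from below, we convolve an arbitrary admissible curve with
a kernel whose values at the two ends of an edge have ratio close to $1$.
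By the second inequality in \eqref{eq:means}, the smoothed edge weights
$\hat m$ are then essentially dominated by the smoothed mass $m$, however
irregular $m$ may be. For this reason the discrete curve never has to be
modified.

Here is the kernel. Given $\lambda>0$, let $Y$ be a random vector in $\R^d$
whose coordinates are independent with density
$\frac\lambda2e^{-\lambda|y|}$, so that $\E|Y|^2=2d/\lambda^2$. The law of
$Y$ modulo $\Z^d$ has density
\[
 k(x):=\sum_{z\in\Z^d}\prod_{i=1}^d\frac\lambda2e^{-\lambda|x_i+z_i|}\;.
\]
Comparing the sums term by term, we get
\begin{equation}\label{eq:ratio}
 k(x+se_i)\le e^{\lambda|s|}k(x)\qquad(x\in\I,\ s\in\R,\ 1\le i\le d)\;.
\end{equation}
In particular, the positive function $k$ is Lipschitz. For $m\in\cP(\LN)$
put $(k*m)(x)=\sum_am(a)k(x-a)$. If $X$ has law $m$ and is independent of
$Y$, then $(X,X+Y)$ is a coupling of $m$ and $k*m$. Hence
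\begin{equation}\label{eq:close}
 W_2(m,k*m)\le\sqrt{2d}/\lambda\;.
\end{equation}

\subsection{Estimates}\label{subsec:estim}

We begin with the transport of a single atom.

\begin{lemma}\label{lem:binomial}
For all $a,b\in\LN$ there is an admissible curve
$(m^{ab}_p,J^{ab}_p)_{p\in[0,1]}$ from $\delta_a$ to $\delta_b$, polynomial
in $p$, such that
\[
 \tA(m^{ab}_p,J^{ab}_p)\le\dist(a,b)^2+\frac{dh}{4p(1-p)}
 \qquad(0<p<1)\;.
\]
\end{lemma}

\begin{proof}
Translations and coordinate reflections of the grid preserve $\dist$, $\tA$
and \eqref{eq:ce}. We may thus assume that $a=0$ and $b=h(n_1,\dots,n_d)$
with integers $0\le n_i\le N/2$, so that $\dist(a,b)^2=h^2\sum_in_i^2$.
For $j$ in the box $B=\prod_i\{0,\dots,n_i\}$ define
\begin{gather*}
 m_p(hj):=\prod_{i=1}^d\binom{n_i}{j_i}p^{j_i}(1-p)^{n_i-j_i}\;,\\
 J_p(hj,hj+he_i):=\frac{n_i-j_i}{1-p}\,m_p(hj)\;,\qquad
 J_p(hj,hj-he_i):=-\frac{j_i}{p}\,m_p(hj)\;.
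\end{gather*}
At all other grid points $c$, put $m_p(c)=0$ and $J_p(c,\cdot)=0$. These
functions are polynomials in $p$, and $m_p$ runs from $\delta_a$ to
$\delta_b$.

If $j$ and $j+e_i$ both lie in $B$, then $J_p$ is antisymmetric on the
corresponding edge, because
$(n_i-j_i)\binom{n_i}{j_i}=(j_i+1)\binom{n_i}{j_i+1}$. On every other edge
it vanishes in both directions. So $J_p$ is a flux. Equation \eqref{eq:ce}
is trivial outside $hB$, and on $hB$ it is the product rule:
\[
 \partial_pm_p(hj)=\sum_{i=1}^d
 \Big(\frac{j_i}{p}-\frac{n_i-j_i}{1-p}\Big)m_p(hj)\;.
\]
Finally, let $S_i$ be a binomial random variable with parameters $n_i$ and
$p$. It has mean $n_ip$ and variance $n_ip(1-p)$, whence
\[
 \tA(m_p,J_p)
 =\frac{h^2}2\sum_{i=1}^d
 \bigg(\frac{\E[(n_i-S_i)^2]}{(1-p)^2}+\frac{\E[S_i^2]}{p^2}\bigg)
 =h^2\sum_{i=1}^d
 \bigg(n_i^2+n_i\,\frac{p^2+(1-p)^2}{2p(1-p)}\bigg)\;.
\]
Since $p^2+(1-p)^2\le1$ and $hn_i\le\frac12$, the claim follows.
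\end{proof}

Averaging these curves gives the upper bound.

\begin{proposition}\label{prop:upper}
For all $m_0,m_1\in\cP(\LN)$ we have
\[
 \cWN(m_0,m_1)\le W_2(m_0,m_1)+\frac\pi2\sqrt{dh}\;.
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be an optimal coupling of $m_0$ and $m_1$. Since \eqref{eq:ce}
is linear,
\[
 (m_p,J_p):=\sum_{a,b\in\LN}\gamma(a,b)\,(m_p^{ab},J_p^{ab})
\]
is an admissible curve from $m_0$ to $m_1$. By \eqref{eq:tA}, the convexity
of $\tA$ and Lemma \ref{lem:binomial},
\[
 \cA(m_p,J_p)\le W_2(m_0,m_1)^2+\frac{dh}{4p(1-p)}\le g(p)^2\;,
 \quad\text{where}\quad
 g(p):=W_2(m_0,m_1)+\frac{\sqrt{dh}}{2\sqrt{p(1-p)}}\;.
\]
Let $L:=\int_0^1g=W_2(m_0,m_1)+\frac\pi2\sqrt{dh}$, and define an increasing
homeomorphism $t\mapsto p(t)$ of $[0,1]$ by $\int_0^{p(t)}g=Lt$. On $(0,1)$
it has the bounded continuous derivative $p'(t)=L/g(p(t))$. The curve
$(m_{p(t)},p'(t)J_{p(t)})$ is therefore admissible, and its action at each
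time $t\in(0,1)$ is at most $p'(t)^2g(p(t))^2=L^2$. Thus
$\cWN(m_0,m_1)\le L$.
\end{proof}

We turn to the lower bound.

\begin{proposition}\label{prop:lower}
For all $m_0,m_1\in\cP(\LN)$ we have
\[
 \cWN(m_0,m_1)\ge W_2(m_0,m_1)-2\sqrt{dh}\;.
\]
\end{proposition}

\begin{proof}
Let $k_i(x):=\int_0^1k(x-she_i)\dd s$ be the average of $k$ along an edge.
The fundamental theorem of calculus and \eqref{eq:ratio} give
\begin{equation}\label{eq:ki}
 h\,\partial_ik_i(x)=k(x)-k(x-he_i)\;,\qquad
 k_i(x)\le e^{\lambda h}\min\{k(x),\,k(x-he_i)\}\;.
\end{equation}
Take an admissible curve $(m_t,J_t)$ from $m_0$ to $m_1$ with finite total
action, and set
\[
 \rho_t:=k*m_t\;,\qquad
 V_{t,i}(x):=h\sum_aJ_t(a,a+he_i)\,k_i(x-a)\quad(1\le i\le d)\;.
\]
The probability densities $\rho_t(x)$ are positive and continuous in
$(t,x)$, and $V$ is integrable. By \eqref{eq:ce}, the antisymmetry of $J_t$
and the identity in \eqref{eq:ki},
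\[
 \partial_t\rho_t(x)
 =-\sum_{i=1}^d\sum_aJ_t(a,a+he_i)\big(k(x-a)-k(x-a-he_i)\big)
 =-\nabla\cdot V_t(x)\;.
\]
Moreover, the upper bounds in \eqref{eq:means} and \eqref{eq:ki} show that,
for each $i$,
\begin{align*}
 \sum_a\hat m_t(a,a+he_i)\,k_i(x-a)
 &\le\frac{e^{\lambda h}}2\sum_a
 \Big(m_t(a)k(x-a)+m_t(a+he_i)k(x-a-he_i)\Big)\\
 &=e^{\lambda h}\rho_t(x)\;.
\end{align*}
For almost every $t$ the action is finite, so that $J_t$ vanishes wherever
$\hat m_t$ does. For such $t$ the Cauchy--Schwarz inequality and the last
estimate yield
\[
 V_{t,i}(x)^2\le e^{\lambda h}\rho_t(x)\cdot
 h^2\sum_a\frac{J_t(a,a+he_i)^2}{\hat m_t(a,a+he_i)}\,k_i(x-a)\;.
\]
Divide by $\rho_t(x)$, sum over $i$ and integrate in $x$. As
$\int_{\I}k_i=1$, the result is
\[
 \int_{\I}\frac{|V_t(x)|^2}{\rho_t(x)}\dd x
 \le e^{\lambda h}\cA(m_t,J_t)\;.
\]
Applying Proposition \ref{prop:BB} and taking the infimum over admissible
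curves, we find
\[
 \cWN(m_0,m_1)\ge e^{-\lambda h/2}\,W_2(k*m_0,k*m_1)\;.
\]
Now use $e^{-\lambda h/2}\ge1-\lambda h/2$ and $W_2\le\sqrt d/2$, followed
by \eqref{eq:close} at both endpoints:
\[
 \cWN(m_0,m_1)\ge W_2(m_0,m_1)-\frac{\lambda h\sqrt d}{4}
 -\frac{2\sqrt{2d}}{\lambda}\;.
\]
For $\lambda=4/\sqrt h$ the two errors add up to
$(1+1/\sqrt2)\sqrt{dh}\le2\sqrt{dh}$.
\end{proof}

\subsection{Conclusion of the argument}\label{subsec:concl}

We use the same formulation of Gromov--Hausdorff convergence as
\cite{GM13}; see also \cite[Chapter 27]{Vil09}.

\begin{definition}
Compact metric spaces $(\mathcal X_N,d_N)$ converge to a compact metric
space $(\mathcal X,d_\infty)$ in the Gromov--Hausdorff sense if there are
maps $f_N:\mathcal X\to\mathcal X_N$ and numbers $\varepsilon_N\to0$ such
that
\[
 |d_N(f_N(x),f_N(y))-d_\infty(x,y)|\le\varepsilon_N
 \qquad(x,y\in\mathcal X)\;,
\]
and every point of $\mathcal X_N$ lies within distance $\varepsilon_N$ of
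$f_N(\mathcal X)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:lower} give \eqref{eq:main}.
Define $\PN:\cP(\I)\to\cP(\LN)$ by
\[
 (\PN\mu)(a):=\mu\big(a+[0,h)^d\big)\;.
\]
This map is onto, since it fixes every element of $\cP(\LN)$. It moves mass
by at most $h\sqrt d$, so $W_2(\mu,\PN\mu)\le\sqrt d/N$. By \eqref{eq:main}
and the triangle inequality for $W_2$,
\[
 \big|\cWN(\PN\mu,\PN\nu)-W_2(\mu,\nu)\big|
 \le2\sqrt{\frac dN}+\frac{2\sqrt d}{N}
 \qquad(\mu,\nu\in\cP(\I))\;.
\]
The right-hand side tends to $0$, so the maps $f_N=\PN$ have the required
properties.
\end{proof}

\begin{remark}
The explicit form of $\theta$ played no role. The estimate \eqref{eq:main}
holds, with the same proof, for every continuous symmetric function
$\theta$ on $[0,\infty)^2$ that satisfies \eqref{eq:means}. We do not claim
that the rate $N^{-1/2}$ is optimal.
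\end{remark}

\end{document}
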